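# A short proof of the Flandoli–Luo limit from Euler with transport noise to Navier–Stokes with space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Luo proved that white noise solutions of the 2D Euler equations with rescaled transport noise converge in law to the stationary solution of the Navier–Stokes equations driven by space-time white noise. We give a short proof that works for every viscosity and includes the uniqueness of the limit. The noise is identified by Bessel's inequality. Uniqueness follows from one energy estimate for trigonometric polynomials.

## 1. Introduction

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, consider the vorticity equation

$$
d\omega+u\cdot\nabla\omega\,dt=\sum_{0<|l|\le N}v_l\cdot\nabla\omega\circ dW^l, \tag{E$_N$}
$$

$$
v_l=2\sqrt\nu\,\varepsilon_N\frac{l^\perp}{|l|^2}e_l,\qquad \varepsilon_N^{-2}=\sum_{0<|l|\le N}\frac1{|l|^2}.
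$$

Here $u$ is the velocity associated with $\omega$, $(e_l)$ is the real Fourier basis, and the $W^l$ are independent Brownian motions. Flandoli and Luo showed that solutions distributed as white noise at each time converge, as $N\to\infty$, to the stationary solution of

$$
d\omega+u\cdot\nabla\omega\,dt=\nu\Delta\omega\,dt+\sqrt{2\nu}\,\nabla^\perp\!\cdot dW, \tag{NS}
$$

where $W$ is a cylindrical Brownian motion on divergence-free vector fields.

### Previous results

The 2018 preprint [7] proves convergence in law on $C([0,T];H^{-1-})$ when $\nu>2\sqrt{5S}/\pi^2$, where $S=\sum_{k\ne0}|k|^{-4}$. The restriction comes from Sauer's $L^1$-uniqueness theorem for the Kolmogorov operator [15].

The published version [8] removes the restriction. Its uniqueness argument, also given in [11, §2], subtracts an Ornstein–Uhlenbeck process and places the remainder in the Besov uniqueness class of Da Prato and Debussche [4]. It then applies a Yamada–Watanabe theorem.

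Luo and Zhu [14] extend the limit theorem to modified SQG equations. They prove uniqueness by constructing a domain for the generator, following Gubinelli and Perkowski [13].

Earlier, Albeverio and Ferrario [1] proved pathwise uniqueness for Besov-valued solutions of (NS) that preserve the enstrophy measure. They use parabolic regularity and paraproduct estimates.

### What is new

The contribution of this paper is the proof. It gives the theorem of [7, 8] for every $\nu>0$, in the same topology, and quotes no well-posedness result for (NS).

Define the *forcing* of a path $\omega$ by

$$
F(\omega)(t)=\omega(t)-\int_0^t(\nu\Delta\omega-u\cdot\nabla\omega)\,ds .
$$

We show that the forcings of the solutions of (E$_N$) converge in law, and that the solutions are tight. We also show that $F$ acts continuously and injectively on laws with white noise marginals. These facts imply the theorem. The steps compare as follows.

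| Step | Earlier proofs | This paper |
|---|---|---|
| Galerkin approximation of the nonlinearity | An appendix of Fourier computations [7] | Each Fourier mode is a steady Euler flow |
| Identification of the noise | Skorokhod representation, a martingale problem, and the appendix of [10] | Bessel's inequality and the martingale central limit theorem |
| Tightness | Fractional Sobolev spaces in time and Simon's compactness theorem | Itô's formula for one Fourier coefficient |
| Uniqueness | The theories of [15], [4] or [13] | The inequalities of Hölder, Sobolev and Gronwall |

Several ideas are borrowed. Estimating the difference of two solutions through their marginals comes from [1]. The frequency splitting in Lemma 4 is the simplest case of Bony's decomposition [3]. The coupling in Corollary 6 is that of Yamada and Watanabe [16]. Galeati [12] used orthogonality of the noise modes to make the martingale vanish for $L^2$ solutions; we use it to bound the variance of the bracket.

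Besides basic stochastic calculus and weak convergence, we use three textbook facts.

* **Wick's formula.** If $\xi$ is white noise and $h(x,y)$ is smooth and symmetric, then $\langle\xi\otimes\xi,h\rangle$ has mean $\operatorname{tr}h:=\int h(x,x)\,dx$ and variance $2\|h\|_{L^2}^2$.
* **The martingale central limit theorem** [5, Chapter 7, Theorem 1.4]. Let $M^N$ be continuous $\mathbb R^d$-valued martingales starting at $0$, with $[M^N_i,M^N_j](t)\to c_{ij}t$ in probability for each $t$. Then $M^N$ converges in law in $C([0,T];\mathbb R^d)$ to a Brownian motion with covariance matrix $c$.
* **The Sobolev embedding** $H^{1/3}(\mathbb T^2)\subset L^3(\mathbb T^2)$.

## 2. Setting and statement

Fix $\nu,T>0$. Constants $C$ depend only on $\nu$, $T$ and any displayed subscripts.

Let $e_0=1$. Let $e_k=\sqrt2\cos(2\pi k\cdot x)$ if $k\in\mathbb Z^2$ is lexicographically positive, and $e_k=\sqrt2\sin(2\pi k\cdot x)$ if it is negative. Write

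$$
k^\perp=(k_2,-k_1),\qquad \nabla^\perp=(\partial_2,-\partial_1),\qquad \lambda_k=4\pi^2|k|^2,\qquad \langle k\rangle=\max(1,|k|).
$$

For a distribution $\xi$, put $\xi_k=\langle\xi,e_k\rangle$ and define the $H^s$ norm by $\|\xi\|_s^2=\sum_k\langle k\rangle^{2s}\xi_k^2$. Let $\Pi_R$ be the projection onto the modes $|k|\le R$.

The *enstrophy measure* $\mu$ is the law of white noise on $H^{-1-}=\bigcap_{\delta>0}H^{-1-\delta}$. Under $\mu$, the $\xi_k$ are independent standard Gaussians. We use the Polish spaces

$$
\mathcal X=C([0,T];H^{-1-}),\qquad \mathcal Y=C([0,T])^{\mathbb Z^2}.
$$

The first is topologized by the norms $\sup_t\|\cdot\|_{-1-\delta}$, $\delta>0$, and the second has the product topology.

Call an $\mathcal X$-valued process $\omega$, or its law, **white** if $\omega(t)$ has law $\mu$ for every $t$.

### The nonlinearity

For smooth $\xi$, the velocity is $u=K*\xi=\nabla^\perp\Delta^{-1}(\xi-\xi_0)$. The Biot–Savart kernel $K$ is odd and satisfies $|K(x)|\le C/|x|$. A different normalization of $K$ would change only constants below. Put

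$$
b(\xi)=-u\cdot\nabla\xi=-\nabla^\perp\!\cdot\operatorname{div}(u\otimes u). \tag{1}
$$

Integration by parts and symmetrization give

$$
\langle b(\xi),e_k\rangle=\langle\xi\otimes\xi,H_k\rangle,\qquad
H_k(x,y)=\tfrac12K(x-y)\cdot\big(\nabla e_k(x)-\nabla e_k(y)\big).
$$

As in [6, 7], define $B_k(\xi)$ as the $L^2(\mu)$-limit of $\langle\xi\otimes\xi,h_n\rangle$, where the $h_n$ are smooth and symmetric, have trace zero, and converge to $H_k$ in $L^2$. By Wick's formula, the limit exists and does not depend on the sequence. Fix Borel versions, with $B_0=0$, and put $B=\sum_kB_ke_k$.

**Lemma 1.** *We have $\mathbb E_\mu B_k^2\le C|k|^{5/2}$, and*

$$
\rho_n:=\mathbb E_\mu\|B(\xi)-b(\Pi_n\xi)\|_{-5/2}^2\longrightarrow0 .
$$

*Proof.* Since

$$
|\nabla e_k(x)-\nabla e_k(y)|\le C|k|\min(1,|k||x-y|)\le C|k|^{5/4}|x-y|^{1/4},
$$

we have $|H_k(x,y)|\le C|k|^{5/4}|x-y|^{-3/4}$. Hence $\|H_k\|_{L^2}^2\le C|k|^{5/2}$.

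Take $h_{k,n}=(\Pi_n\otimes\Pi_n)H_k$, so that $\langle\xi\otimes\xi,h_{k,n}\rangle=\langle b(\Pi_n\xi),e_k\rangle$. The field $K*e_l$ is parallel to $l^\perp$ and $\nabla e_l$ is parallel to $l$, so $b(e_l)=0$. Therefore

$$
\operatorname{tr}h_{k,n}=\sum_{|l|\le n}\langle b(e_l),e_k\rangle=0,
$$

and the sequence $(h_{k,n})_n$ may be used to define $B_k$. Wick's formula gives

$$
\mathbb E_\mu B_k^2=2\|H_k\|_{L^2}^2,\qquad \rho_n=2\sum_k\langle k\rangle^{-5}\|H_k-h_{k,n}\|_{L^2}^2 .
$$

Each term of the series tends to zero and is at most $C\langle k\rangle^{-5/2}$, which is summable. ∎

### Solutions

Put $D_k(\xi)=-\nu\lambda_k\xi_k+B_k(\xi)$. Define the Borel map $F:\mathcal X\to\mathcal Y$ by

$$
F(\omega)_k(t)=\omega_k(t)-\int_0^tD_k(\omega(s))\,ds ,
$$

setting $F(\omega)=0$ if some integrand is not in $L^1(0,T)$. For a white process, Fubini's theorem shows that this exception has probability zero, and that the choice of versions of $B_k$ is immaterial.

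The noise fields satisfy

$$
\sum_l v_l\otimes v_l=2\nu I . \tag{2}
$$

Indeed, $e_l^2+e_{-l}^2=2$, so the sum equals $4\nu\varepsilon_N^2\sum_l|l|^{-4}\,l^\perp\otimes l^\perp$. This symmetric matrix is invariant under a quarter turn and has trace $4\nu$.

Since also $v_l\cdot\nabla v_l=0$, the Itô correction in (E$_N$) is $\frac12\sum_l(v_l\cdot\nabla)^2=\nu\Delta$. Thus a *white solution of* (E$_N$), in the sense of [7], is a white process $\omega^N$ that is adapted to a filtration for which $(W^l)$ is a Brownian motion and satisfies

$$
F(\omega^N)_k=\omega^N_k(0)+M^N_k,\qquad M_k^N(t)=-\sum_l\int_0^t\langle\omega^N,v_l\cdot\nabla e_k\rangle\,dW^l \tag{3}
$$

for all $k$. Such solutions are constructed by the method of [9]. As in [7], they are the data of the theorem.

In (NS), write $W=\sum_{k\ne0}\beta_{-k}\,e_k\,k^\perp/|k|$ with independent standard Brownian motions $\beta_k$. Since $\nabla e_k=2\pi k\,e_{-k}$, we get $\nabla^\perp\!\cdot W=\sum_{k\neq0}\sqrt{\lambda_k}\,\beta_ke_k$. A *white solution of* (NS) is therefore a white process $\omega$ such that

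$$
F(\omega)_k=\omega_k(0)+\sqrt{2\nu\lambda_k}\,\beta_k \tag{4}
$$

for all $k$, with $(\beta_k)$ independent of $\omega(0)$. The last term is zero for $k=0$.

Let $\gamma$ be the law on $\mathcal Y$ of the right side of (4). Since $F(\omega)(0)=\omega(0)$, a white process solves (NS) exactly when $F(\omega)$ has law $\gamma$.

**Theorem.** *Let $\nu,T>0$, and for each $N\geq1$ let $\omega^N$ be any white solution of* (E$_N$). *Then the whole sequence of laws $Q^N$ of $\omega^N$ converges weakly on $C([0,T];H^{-1-})$. The limit $Q$ is the law of a white solution of* (NS).

*Every white solution of* (NS) *has law $Q$, is stationary, and is adapted to the completed filtration generated by its initial value and its noise.*

By Lemma 1, $B$ is the Galerkin limit used in [1, 4]. So $Q$ is the law of the usual stationary solution of (NS). The spatial mean of $\omega$ is constant in time and enters no other term. For the mean-zero convention, delete the mode $k=0$ of the vorticity throughout.

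## 3. The forcing converges

**Lemma 2.** *The law of $F(\omega^N)$ converges weakly to $\gamma$.*

*Proof.* For a trigonometric polynomial $\phi$, put

$$
f_l=v_l\cdot\nabla\phi,\qquad q^N_\phi(\xi)=\sum_l\langle\xi,f_l\rangle^2 .
$$

The martingale $\sum_k\phi_kM_k^N$ has bracket $\int_0^tq_\phi^N(\omega^N)\,ds$. By (2), $\sum_lf_l^2=2\nu|\nabla\phi|^2$, so

$$
\mathbb E_\mu q_\phi^N=2\nu\|\nabla\phi\|_{L^2}^2. \tag{5}
$$

The fields $v_m$ are orthogonal in $L^2$, and $\|v_m\|_{L^2}^2\le4\nu\varepsilon_N^2$. Wick's formula and Bessel's inequality give

$$
\begin{aligned}
\operatorname{Var}_\mu q_\phi^N
&=2\sum_{l,m}\langle f_l,f_m\rangle^2
=2\sum_{l,m}\langle f_l\nabla\phi,v_m\rangle^2\\
&\le8\nu\varepsilon_N^2\sum_l\|f_l\nabla\phi\|_{L^2}^2
=16\nu^2\varepsilon_N^2\|\nabla\phi\|_{L^4}^4 .
\end{aligned} \tag{6}
$$

Since $\omega^N$ is white and $\varepsilon_N\to0$, the bracket converges in $L^2$ to $2\nu t\|\nabla\phi\|_{L^2}^2$. By polarization,

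$$
[M^N_k,M^N_m](t)\longrightarrow2\nu\lambda_k\delta_{km}\,t .
$$

Apply the martingale central limit theorem to each finite set of coordinates. It shows that $M^N$ converges in law in $\mathcal Y$ to $M=(\sqrt{2\nu\lambda_k}\,\beta_k)_k$.

It remains to include the initial value. Let $\mu(\Gamma)>0$. The event $\{\omega^N(0)\in\Gamma\}$ is known at time zero, and its probability does not depend on $N$. Conditioning on it therefore preserves both the martingale property and the convergence of the brackets. Hence

$$
\mathbb P\big(\omega^N(0)\in\Gamma,\ M^N\in\Gamma'\big)\longrightarrow\mu(\Gamma)\,\mathbb P(M\in\Gamma')
$$

for every continuity set $\Gamma'$ of $M$. So $(\omega^N(0),M^N)$ converges in law to an independent pair [2, Theorem 2.8], and (3) gives the claim. ∎

## 4. Tightness

**Lemma 3.** *The sequence $(Q^N)$ is tight on $\mathcal X$.*

*Proof.* Fix $k$, and write $x=\omega_k^N$ and $q=q^N_{e_k}$. Lemma 1, (5) and (6) give

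$$
\|D_k\|_{L^2(\mu)}+\|q\|_{L^2(\mu)}\le C\langle k\rangle^2. \tag{7}
$$

*Each coordinate is tight.* We have $x=F(\omega^N)_k+\int_0^\cdot D_k(\omega^N)\,ds$. The first term is tight in $C([0,T])$ by Lemma 2. The second starts at zero and has $\frac12$-Hölder seminorm at most $(\int_0^TD_k(\omega^N)^2ds)^{1/2}$. It is tight by (7) and the Arzelà–Ascoli theorem.

*The norms are bounded.* For even $p\ge2$, Itô's formula reads

$$
d(x^p)=\Big(p\,x^{p-1}D_k(\omega^N)+\tbinom p2x^{p-2}q(\omega^N)\Big)dt+p\,x^{p-1}dM_k^N .
$$

At each time, $x$ is a standard Gaussian. By Cauchy–Schwarz and (7), both the drift and the bracket density $p^2x^{2p-2}q(\omega^N)$ have $L^1(\mathbb P)$ norm at most $C_p\langle k\rangle^2$. Doob's $L^2$ inequality then gives $\mathbb E\sup_tx(t)^p\le C_p\langle k\rangle^2$. Given $\delta>0$, take $p>2/\delta$. By Jensen's inequality,

$$
\mathbb E\sup_t\|\omega^N(t)\|_{-1-\delta}^2\le C_p\sum_k\langle k\rangle^{-2-2\delta+4/p}\le C_\delta .
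$$

*Conclusion.* Given $\epsilon>0$, we can now choose compact sets $\mathcal K_k\subset C([0,T])$ and numbers $L_m$ such that

$$
\Big\{\omega:\ \omega_k\in\mathcal K_k\text{ for all }k,\quad \sup_t\|\omega(t)\|_{-1-1/m}\le L_m\text{ for all }m\ge1\Big\}
$$

has $Q^N$-measure at least $1-\epsilon$ for every $N$. Any sequence in this set has a subsequence along which each coordinate converges uniformly. On this set we also have $\sup_t\|\omega-\Pi_n\omega\|_{-1-2/m}\le n^{-1/m}L_m$. The subsequence therefore converges in $\mathcal X$, so the set is relatively compact. ∎

## 5. The forcing determines a white process

**Lemma 4.** *There is a nonnegative function $A\in L^6(\mu)$ such that*

$$
\|(K*\Pi_n\xi)\,f\|_{-1/3}\le C\,A(\xi)\,\|f\|_{1/3}
$$

*for all $\xi\in H^{-1-}$, all $n\in\{1,2,4,\dots\}$ and all trigonometric polynomials $f$.*

*Proof.* For $j\ge0$, put

$$
U_j=\sum_{2^{j-1}<|k|\le2^j}\xi_k\,K*e_k,\qquad A(\xi)=\sum_{j\ge0}2^{-j/3}\|U_j\|_{L^6}.
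$$

The sum defining $U_j$ has $O(4^j)$ terms, and $|K*e_k|\le C/|k|$. So under $\mu$, the vector $U_j(x)$ is centered Gaussian with variance bounded uniformly in $j$ and $x$. Hence $\mathbb E_\mu\|U_j\|_{L^6}^6\le C$, and $A\in L^6(\mu)$ by Minkowski's inequality.

Let $g$ be another trigonometric polynomial, and put $R=2^{j-2}$. The product $(\Pi_Rf)(\Pi_Rg)$ has frequencies of size at most $2^{j-1}$, so it is orthogonal to $U_j$. Therefore

$$
\int U_jfg=\int U_j\,(f-\Pi_Rf)\,g+\int U_j\,(g-\Pi_Rg)\,\Pi_Rf .
$$

Apply Hölder's inequality with exponents $6,2,3$ to each term. For the middle factor use $\|f-\Pi_Rf\|_{L^2}\le R^{-1/3}\|f\|_{1/3}$, or the same bound for $g$. For the last factor use $H^{1/3}\subset L^3$. This gives

$$
\Big|\int U_jfg\Big|\le C\,2^{-j/3}\|U_j\|_{L^6}\|f\|_{1/3}\|g\|_{1/3}.
$$

Sum over $2^j\le n$ and take the supremum over $\|g\|_{1/3}\le1$. ∎

**Proposition 5.** *Let $\omega,\omega'$ be white processes on one probability space. If $F(\omega)=F(\omega')$ almost surely, then $\omega=\omega'$ almost surely.*

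*Proof.* Let $n$ be a power of $2$ and put $\eta=\Pi_n(\omega-\omega')$. Since the forcings agree, $\eta$ is an absolutely continuous path in a finite-dimensional space. It starts at $0$, and its spatial mean is zero because $D_0=0$. It satisfies

$$
\dot\eta=\nu\Delta\eta+\Pi_n(z+r_n), \tag{8}
$$

where

$$
z=b(\Pi_n\omega)-b(\Pi_n\omega'),\qquad r_n=B(\omega)-B(\omega')-z .
$$

Both processes are white, so Lemma 1 gives

$$
\mathbb E\int_0^T\|r_n\|_{-5/2}^2\,dt\le4T\rho_n\longrightarrow0. \tag{9}
$$

Put $u=K*\Pi_n\omega$, $u'=K*\Pi_n\omega'$ and $w=u-u'=K*\eta$. By (1),

$$
z=-\nabla^\perp\!\cdot\operatorname{div}(u\otimes w+w\otimes u').
$$

With $a(t)=A(\omega(t))+A(\omega'(t))$, Lemma 4 yields

$$
\|z\|_{-7/3}\le C\|u\otimes w+w\otimes u'\|_{-1/3}\le Ca\|w\|_{1/3}\le Ca\|\eta\|_{-2/3}.
$$

Take the $H^{-3/2}$ inner product of (8) with $\eta$. For almost every $t$,

$$
\begin{aligned}
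\frac12\frac d{dt}\|\eta\|_{-3/2}^2+4\pi^2\nu\|\eta\|_{-1/2}^2
&\le\|z\|_{-7/3}\|\eta\|_{-2/3}+\|r_n\|_{-5/2}\|\eta\|_{-1/2}\\
&\le Ca\,\|\eta\|_{-3/2}^{1/3}\|\eta\|_{-1/2}^{5/3}+\|r_n\|_{-5/2}\|\eta\|_{-1/2}\\
&\le\nu\|\eta\|_{-1/2}^2+Ca^6\|\eta\|_{-3/2}^2+C\|r_n\|_{-5/2}^2 .
\end{aligned}
$$

The second line uses $\|\eta\|_{-2/3}\le\|\eta\|_{-3/2}^{1/6}\|\eta\|_{-1/2}^{5/6}$, which is Hölder's inequality for the Fourier coefficients. The third uses Young's inequality. By Gronwall's lemma,

$$
\sup_t\|\Pi_n(\omega-\omega')(t)\|_{-3/2}^2\le C\exp\Big(C\int_0^Ta^6\,dt\Big)\int_0^T\|r_n\|_{-5/2}^2\,dt .
$$

The exponential does not depend on $n$. It is almost surely finite, because $\mathbb E\int_0^Ta^6dt\le2^6\,T\,\mathbb E_\mu A^6<\infty$. By (9), the right side tends to zero in probability. The left side is nondecreasing in $n$, so it vanishes almost surely for every $n$. ∎

The proposition assumes no adaptedness, so it applies to any coupling of two white laws. Write $F_\#Q$ for the image of a law $Q$ under $F$.

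**Corollary 6.** *If $Q,Q'$ are white laws with $F_\#Q=F_\#Q'$, then $Q=Q'$. Moreover, a white process is almost surely a measurable function of its forcing.*

*Proof.* Sample $y$ from $F_\#Q$. Given $y$, sample $\omega$ and $\omega'$ independently from the regular conditional laws $Q(\cdot\mid F=y)$ and $Q'(\cdot\mid F=y)$. Then $\omega$ and $\omega'$ have laws $Q$ and $Q'$, and $F(\omega)=y=F(\omega')$ almost surely. Proposition 5 gives $\omega=\omega'$, so $Q=Q'$.

Two independent samples from $Q(\cdot\mid F=y)$ thus coincide almost surely, for almost every $y$. So this conditional law is a point mass, which proves the second claim. ∎

## 6. Proof of the theorem

By Lemma 3 and Prokhorov's theorem, every subsequence of $(Q^N)$ has a weakly convergent subsequence. Let $Q$ be its limit. Evaluation at a fixed time is continuous on $\mathcal X$, so $Q$ is white.

Define $F^n$ in the same way as $F$, with $b\circ\Pi_n$ in place of $B$. The map $F^n:\mathcal X\to\mathcal Y$ is continuous. Let $\Phi:\mathcal Y\to\mathbb R$ be a bounded Lipschitz function of finitely many coordinates. By Lemma 1, every white law $P$ satisfies

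$$
\Big|\int\Phi\circ F\,dP-\int\Phi\circ F^n\,dP\Big|\le C_\Phi\,\rho_n^{1/2}.
$$

On the set of white laws, $P\mapsto\int\Phi\circ F\,dP$ is thus a uniform limit of weakly continuous functions, and so is weakly continuous. Lemma 2 now gives

$$
\int\Phi\circ F\,dQ=\int\Phi\,d\gamma .
$$

These functions $\Phi$ determine probability measures on $\mathcal Y$. Hence $F_\#Q=\gamma$, which means that $Q$ is the law of a white solution of (NS).

By Corollary 6, only one white law has image $\gamma$. Therefore every white solution of (NS) has law $Q$, and the whole sequence $Q^N$ converges to $Q$.

Finally, let $\omega$ be a white solution of (NS). Corollary 6, applied on $[0,t]$, shows that $\omega(t)$ is almost surely a function of $\omega(0)$ and $\beta|_{[0,t]}$. This proves adaptedness. In particular, $\omega(t)$ is independent of $\beta(t+\cdot)-\beta(t)$. So $\omega(t+\cdot)$ is a white solution on $[0,T-t]$, and by uniqueness it has the same law as $\omega|_{[0,T-t]}$. This proves stationarity. ∎

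**Remark.** The same proof applies to $v_l=2\sqrt\nu\,\theta^N_l\,e_l\,l^\perp/|l|$ for any finitely supported radial weights with $\sum_{l\ne0}(\theta_l^N)^2=1$ and $\max_l|\theta_l^N|\to0$. Identity (2) still holds, and $\max_l|\theta^N_l|$ replaces $\varepsilon_N$ in (6).

## References

1. S. Albeverio and B. Ferrario, *Uniqueness of solutions of the stochastic Navier–Stokes equation with invariant measure given by the enstrophy*, Ann. Probab. 32 (2004), 1632–1649.
2. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
3. J.-M. Bony, *Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires*, Ann. Sci. École Norm. Sup. 14 (1981), 209–246.
4. G. Da Prato and A. Debussche, *Two-dimensional Navier–Stokes equations driven by a space-time white noise*, J. Funct. Anal. 196 (2002), 180–210.
5. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
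6. F. Flandoli, *Weak vorticity formulation of 2D Euler equations with white noise initial condition*, Comm. Partial Differential Equations 43 (2018), 1102–1149.
7. F. Flandoli and D. Luo, *Convergence of transport noise to Ornstein–Uhlenbeck for 2D Euler equations under the enstrophy measure*, preprint, arXiv:1806.09332 (2018).
8. F. Flandoli and D. Luo, published version of [7], Ann. Probab. 48 (2020), 264–295.
9. F. Flandoli and D. Luo, *ρ-white noise solution to 2D stochastic Euler equations*, Probab. Theory Related Fields 175 (2019), 783–832.
10. F. Flandoli and D. Luo, *Kolmogorov equations associated to the stochastic two dimensional Euler equations*, SIAM J. Math. Anal. 51 (2019), 1761–1791.
11. F. Flandoli and D. Luo, *Point vortex approximation for 2D Navier–Stokes equations driven by space-time white noise*, arXiv:1902.09338.
12. L. Galeati, *On the convergence of stochastic transport equations to a deterministic parabolic one*, arXiv:1902.06960.
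13. M. Gubinelli and N. Perkowski, *The infinitesimal generator of the stochastic Burgers equation*, Probab. Theory Related Fields 178 (2020), 1067–1124.
14. D. Luo and R. Zhu, *Stochastic mSQG equations with multiplicative transport noises: white noise solutions and scaling limit*, arXiv:2004.06927.
15. M. Sauer, *$L^1$-uniqueness of Kolmogorov operators associated to 2D stochastic Navier–Stokes Coriolis equations with space-time white noise*, arXiv:1304.4384.
16. T. Yamada and S. Watanabe, *On the uniqueness of solutions of stochastic differential equations*, J. Math. Kyoto Univ. 11 (1971), 155–167.
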